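\documentclass[12pt]{amsart}
\usepackage{a4}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Indo}{\operatorname{Ind}_0}

\title[A short construction of Anderson-Choquet continua]{A short
construction of non-metrizable higher-dimensional Anderson-Choquet
continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Krzempek's theorem on non-metrizable,
hereditarily indecomposable Anderson-Choquet continua with $\dim=n$ and
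$\Indo=n+1$. The continuum is defined as a closed subset of a product,
and its dimensions are computed by means of classical theorems on
separable metric spaces. Neither the theory of fully closed and
ring-like maps nor a sum theorem for $\Indo$ is needed.
\end{abstract}

\maketitle

A resolution replaces each point of a space by a prescribed compactum
(V.V.~Fedorchuk \cite{fed68}; see \cite{fed,wat} for surveys).
J.~Krzempek \cite{krz} used resolutions to show that very rigid continua
can have any finite dimension. This note gives an elementary proof of his
result.

Two degrees of rigidity are involved. A continuum $X$ with more than one
point is
\begin{itemize}
\item[---] {\em Anderson-Choquet}\/ if inclusions are the only embeddings
of its non-degenerate subcontinua into $X$;
\item[---] {\em Cook}\/ if inclusions are the only non-constant maps of
its subcontinua into $X$.
\end{itemize}
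The names come from the one-dimensional metric examples of R.D.~Anderson
and G.~Choquet \cite{and} and of H.~Cook \cite{cook}. The main theorem of
\cite{krz} (Theorem 4.2 there) says that {\em for each $n\geq1$ there is
a non-metrizable, separable, first countable, hereditarily indecomposable
Anderson-Choquet continuum $Z$ such that}
\[n=\dim Z\leq\ind Z\leq\Ind Z\leq\Indo Z=n+1.\]

Krzempek takes an $n$-dimensional continuum of R.H.~Bing \cite{bing} and
resolves its points into disjoint subcontinua of Cook's continuum, in the
manner of Fedorchuk, A.~Emeryk \cite{em}, and V.A.~Chatyrko \cite{chat}.
We keep this space, these two ingredients, and his short argument for
rigidity. Most of the work lies in computing the dimensions. In
\cite{krz}, $\dim Z$ is obtained from Fedorchuk's theorem on fully closed
maps and a study of essential families under ring-like maps. The value of
$\Indo Z$ comes from an addition formula, which rests on the
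Charalambous-Ivanov sum theorem and on several lemmas about partitions.
Later, M.G.~Charalambous and Krzempek \cite{ck1,ck2} developed more
general resolutions with prescribed, even transfinite, inductive
dimensions.

We use none of these results. We write $Z$ as a subset of a product, so
that its projections to finitely many coordinates are metrizable. Then
each of the four required inequalities has a direct reason.
\begin{itemize}
\item[---] $\dim Z\leq n$, because those projections have dimension
$\leq n$.
\item[---] $\dim Z\geq n$, because every neighborhood of $Z$ in the
product contains a continuous section over Bing's continuum.
\item[---] $\Indo Z\leq n+1$, because there are $n+1$ sets, each avoidable
by $G_\delta$ partitions, whose union meets all non-degenerate
subcontinua of $Z$.
\item[---] $\Indo Z\geq n+1$, because a partition in an indecomposable
continuum meets every composant, while a closed $G_\delta$-set splits
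only countably many fibers.
\end{itemize}
The last three arguments are the contribution of this note. The
description of a resolution by its partial resolutions is well known (see
\cite{fed,wat}).

Section 1 lists the classical facts that we quote. Section 2 defines $Z$,
Section~3 computes its dimensions, and Section 4 concludes the proof.
Section 5 is not needed for the theorem. It shows how to get
$\ind Z=n+1$ as well, and recovers Krzempek's two-dimensional Cook
continuum. The general theorems of \cite{krz} on fully closed maps are
bypassed rather than reproved, and its group actions and chainable
examples are not treated. Statements of \cite{krz} are cited by their
numbers in the arXiv version.

\section{Preliminaries: continua, partitions, and dimensions}

Spaces are Hausdorff and maps are continuous. A continuum is {\em
hereditarily indecomposable}\/ (HI) if any two of its subcontinua are
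disjoint or nested. A closed set $L\subset T$ is a {\em partition}\/
between $A$ and $B$ if $T\setminus L$ is the union of two disjoint open
sets, the {\em sides}\/ of $L$, which contain $A$ and $B$ respectively.
We say that $L$ {\em disconnects}\/ $T$ if $T\setminus L$ is not
connected.

\begin{definition}[Charalambous \cite{char}, A.V.~Ivanov \cite{iv}]
For a compact space~$T$, put $\Indo T=-1$ if $T$ is empty. For $k\geq0$,
put $\Indo T\leq k$ if between any two disjoint closed subsets of $T$
there is a partition $L$ which is a $G_\delta$-set in $T$ and has
$\Indo L\leq k-1$.
\end{definition}

Intersecting partitions with a closed subspace, one sees that $\Indo$ is
monotone on closed subspaces. A compact space $T$ has $\Indo T\leq0$ iff
it contains no non-degenerate continuum, and
\begin{equation}\label{chain}
\dim T\leq\ind T\leq\Ind T\leq\Indo T.
\end{equation}
The first inequality is \cite[Theorem 3.1.29]{eng}, and the other two
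follow from the definitions. We shall also use the {\em swelling lemma}\/
\cite[Section 3.1]{eng}: finitely many closed subsets of a compact space
have arbitrarily small open neighborhoods with the same pattern of
non-empty intersections.

For separable metrizable spaces, $\dim$, $\ind$, and $\Ind$ coincide and
are monotone on all subspaces. The following facts are in
\cite[Chapter 1]{eng}.

\begin{theorem}\label{classical}
Let $Y$ be a separable metrizable space, and $0\leq k<\infty$.
\begin{itemize}
\item[(a)] If $Y$ is a countable union of $F_\sigma$-sets of dimension
$\leq k$, then $\dim Y\leq k$.
\item[(b)] If $\dim Y\leq k$, then $Y$ is the union of $k+1$ sets of
dimension $\leq0$.
\item[(c)] If $E\subset Y$ and $\dim E\leq0$, then between any two
disjoint closed subsets of $Y$ there is a partition that misses $E$.
\item[(d)] If $Y$ is compact and $\dim Y=k\geq1$, then $Y$ contains a
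$k$-dimensional {\em Cantor manifold}, i.e.\ a $k$-dimensional continuum
that no closed set of dimension $\leq k-2$ disconnects.\qed
\end{itemize}
\end{theorem}

The {\em composant}\/ of a point in a continuum is the union of the
proper subcontinua that contain the point.

\begin{theorem}[S.~Mazurkiewicz \cite{maz}; see also
{\cite[\S48, VI]{kur}}]\label{composants}
A non-degenerate metric HI continuum has $2^{\aleph_0}$ composants. They
are pairwise disjoint, connected, and dense.\qed
\end{theorem}

A space with a dense connected subset is connected. Hence {\em a set that
disconnects such a continuum meets every composant, and has cardinality
$2^{\aleph_0}$.}

\section{Main tools for the construction}

As in \cite{krz}, we start from two known metric continua.

\begin{example}[Bing \cite{bing}]\label{bingex}
For each $n\geq1$ there is an $n$-dimensional metric HI continuum.\qed
\end{example}

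\begin{example}[Cook \cite{cook}]\label{cookex}
There is a one-dimensional metric HI Cook continuum $M$.\qed
\end{example}

The polygonal spirals below go back to J.M.~Aarts and P.~van Emde Boas
\cite{aarts}. For the sets $G_x$, cf.\ Krzempek and E.~Pol \cite[the
proof of Lemma 5.1]{kp}.

\begin{construction}\label{constr}
Fix $n\geq1$ and a continuum $X$ as in Example \ref{bingex}, with a
metric $\rho\leq1$. Embed $M$ in the Hilbert cube $Q$, regarded as a
compact convex subset of $\ell_2$. Working in different composants of
$M$, choose pairwise disjoint non-degenerate continua $C_x\subset M$,
$x\in X$.

For each $x$, choose a sequence $c_{x,1},c_{x,2},\ldots$ in $C_x$ that
clusters at every point of $C_x$ and satisfies
$\|c_{x,k+1}-c_{x,k}\|\to0$. (As $C_x$ is connected, one can walk through
a finite $1/j$-net of $C_x$ in steps shorter than $1/j$. Do so for
$j=1,2,\ldots$ in turn.) Let $g_x\colon(0,1]\to Q$ take $1/k$ to
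$c_{x,k}$ and be affine on each interval $[1/(k+1),1/k]$. Then
$\dist(g_x(t),C_x)\to0$ as $t\to0$, so the set
\[G_x=(\{x\}\times C_x)\cup
\{(y,g_x(\rho(x,y)))\colon y\in X,\ y\neq x\}\]
is closed in $X\times Q$.

Put $W=X\times Q^X$. For a finite set $S\subset X$, let
$p_S\colon W\to X\times Q^S$ be the projection, and write $p_x$ for
$p_{\{x\}}$. Our space is the compact set
\[Z=\{w\in W\colon p_xw\in G_x\mbox{ for every }x\in X\}.\]
Let $\pi\colon Z\to X$ be the projection to the first factor. The sets
$\pi^{-1}x$ will be called {\em fibers}. On $\pi^{-1}x$, the $x$-th
coordinate ranges freely over $C_x$ and all other coordinates are
constant. Thus
\begin{equation}\label{fiber}
\mbox{$p_x$ maps $\pi^{-1}x$ homeomorphically onto $\{x\}\times C_x$.}
\end{equation}
\end{construction}

The next lemma is all that we need of the ring-like and fully closed
properties of $\pi$.

\begin{lemma}\label{basic}\mbox{}
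\begin{itemize}
\item[(a)] If $F\subset Z$ is closed and $K\subset\pi F$ is a
non-degenerate continuum, then $\pi^{-1}K\subset F$.
\item[(b)] If $A,B\subset Z$ are closed and disjoint, then
$p_SA\cap p_SB=\emptyset$ for some finite set $S\subset X$. In
particular, only finitely many fibers meet both $A$ and $B$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $x\in K$. Since $K$ is connected, for every large $k$ there is a
point $y_k\in K$ with $\rho(x,y_k)=1/k$. The closed set $p_xF$ contains
the points $(y_k,c_{x,k})$, hence it contains $\{x\}\times C_x$. By
(\ref{fiber}), $\pi^{-1}x\subset F$.

(b) The compact sets $\{(a,b)\in A\times B\colon p_Sa=p_Sb\}$ decrease as
$S$ grows, and their intersection is empty. So one of them is empty. For
this $S$ and $x\notin S$, the fiber $\pi^{-1}x$ cannot meet both $A$ and
$B$, because $p_S$ is constant on it.
\end{proof}

\begin{proposition}\label{cont}
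The space $Z$ is a separable, first countable, HI continuum. If
$P\subset Z$ is a non-degenerate continuum, then
\begin{itemize}
\item[(a)] $P\cap\pi^{-1}x$ is a non-degenerate continuum for each
$x\in\pi P$; and
\item[(b)] $P$ is metrizable only if it lies in a fiber.
\end{itemize}
\end{proposition}

\begin{proof}
The closed map $\pi$ has connected fibers and a connected image, so $Z$
is connected. By (\ref{fiber}), every point of $Z$ is a $G_\delta$-set,
so the compact space $Z$ is first countable. A countable subset of $Z$
whose image is dense in $X$ is dense in $Z$, by Lemma \ref{basic}(a)
applied to its closure.

The same lemma shows that {\em a continuum $P\subset Z$ either lies in a
fiber or equals $\pi^{-1}\pi P$.} This gives (a). It also shows that two
intersecting subcontinua of $Z$ are nested. If both lie in a fiber, use
the fact that $M$ is HI. If neither does, use the fact that $X$ is HI. If
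just one does, it is contained in the other.

If $P$ is metrizable, there are countably many pairs of disjoint closed
subsets of $P$ such that any two distinct points of $P$ lie in opposite
members of some pair. By (a) and Lemma \ref{basic}(b), the continuum
$\pi P$ is countable. Hence it is a single point.
\end{proof}

\section{Dimensions of the resolution}

Both upper bounds come from one observation.

\begin{lemma}\label{proj}
Let $E\subset Z$, and suppose that $\pi E$ and all the sets
$E\cap\pi^{-1}x$ have dimension $\leq k$. Then $\dim p_SE\leq k$ for
every finite set $S\subset X$.
\end{lemma}

\begin{proof}
The space $p_SE$ is separable and metrizable. Its part over a point
$x\in S$ is closed in it and homeomorphic to $E\cap\pi^{-1}x$. The
remaining part is open in it, hence an $F_\sigma$-set. This part is the
graph of a map defined on $\pi E\setminus S$, so it is homeomorphic to
$\pi E\setminus S$. Apply Theorem \ref{classical}(a).
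\end{proof}

\begin{proposition}\label{dim}
$\dim Z=n$.
\end{proposition}

\begin{proof}
Every open cover of $Z$ is refined by finitely many basic open sets, and
hence by the pre-image of an open cover of some $p_SZ$. Lemma \ref{proj}
gives $\dim p_SZ\leq n$, and so $\dim Z\leq n$.

For the reverse inequality, give $X\times Q$ the sum metric, and consider
the closed sets
\[W_k=\{w\in W\colon\dist(p_xw,G_x)\leq1/k\mbox{ for every }x\in X\}.\]
They decrease to $Z$. Stopping all the spirals at $1/k$, we obtain a
continuous section
\[s_k\colon X\to W,\qquad
s_k(y)=\Bigl(y,\bigl(g_x(\max\{\rho(x,y),1/k\})\bigr)_{x\in X}\Bigr).\]
Its image lies in $W_k$. Indeed, $p_xs_k(y)\in G_x$ if
$\rho(x,y)\geq1/k$, and otherwise $p_xs_k(y)=(y,c_{x,k})$ is within $1/k$
of $(x,c_{x,k})\in G_x$.

Let $m=\dim Z$, and let $\mathcal U$ be a finite open cover of $X$. Take
a finite closed cover of $Z$ that refines $\pi^{-1}\mathcal U$ and covers
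no point more than $m+1$ times. Swell its members to open subsets $O_i$
of $W$, each inside a set $U\times Q^X$ with $U\in\mathcal U$. By
compactness, $W_k\subset\bigcup_iO_i$ for some $k$. The sets
$s_k^{-1}O_i$ form an open cover of $X$ that refines $\mathcal U$ and
covers no point more than $m+1$ times. Thus $n=\dim X\leq m$.
\end{proof}

\begin{proposition}\label{upper}
$\Indo Z\leq n+1$.
\end{proposition}

\begin{proof}
By Theorem \ref{classical}(b), we can write $X=X_0\cup\ldots\cup X_n$ and
$\pi^{-1}x=N_x\cup N'_x$, where all the summands have dimension $\leq0$.
Put $E_i=\bigcup_{x\in X_i}N_x$ for $i=0,\ldots,n$.

For each $i$, {\em between any disjoint closed sets $A,B\subset Z$ there
is a $G_\delta$ partition that misses $E_i$.} Indeed, take $S$ from Lemma
\ref{basic}(b). By Lemma \ref{proj}, $\dim p_SE_i\leq0$. Theorem
\ref{classical}(c) yields a partition in the metrizable space $p_SZ$
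between $p_SA$ and $p_SB$ that misses $p_SE_i$. Its pre-image in $Z$ is
as required.

We show by induction on $k=0,\ldots,n+1$ that {\em a closed set
$T\subset Z$ which misses every $E_i$ with $i\geq k$ has
$\Indo T\leq k$.} If $k=0$, then $T\cap\pi^{-1}x\subset N'_x$ for all
$x$, and by Proposition \ref{cont}(a), $T$ contains no non-degenerate
continuum. If $k>0$, then between any two disjoint closed subsets of $T$
take a $G_\delta$ partition $L$ in $Z$ that misses $E_{k-1}$. The
induction hypothesis gives $\Indo(L\cap T)\leq k-1$, as needed. For
$k=n+1$ we may take $T=Z$.
\end{proof}

The induction on Cantor manifolds in the next proof is patterned on
\cite[Theorem 2.13]{krz}. Composants let us start it one dimension
higher.

\begin{proposition}\label{lower}
If $K\subset X$ is a Cantor manifold and $\dim K\geq k\geq1$, then
$\Indo\pi^{-1}K\geq k+1$. In particular, $\Indo Z\geq n+1$.
\end{proposition}

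\begin{proof}
Put $T=\pi^{-1}K$, and let $L$ be a $G_\delta$ partition in $T$ between
two distinct fibers, with sides $U$ and $V$. It suffices to show that
$\Indo L\geq k$. A fiber in $T$ that misses $L$ is connected, so it lies
in $U$ or in $V$. Hence $K\setminus\pi L$ is the union of the disjoint,
non-empty, relatively open sets $K\setminus\pi(T\setminus U)$ and
$K\setminus\pi(T\setminus V)$. Thus $\pi L$ disconnects $K$. We use
induction on $k$.

Let $k=1$. Since $K$ is HI, the set $\pi L$ is uncountable by the remark
after Theorem \ref{composants}. On the other hand, $T\setminus L$ is a
countable union of closed sets. By Lemma \ref{basic}(b), only countably
many fibers meet both $L$ and $T\setminus L$. Therefore $L$ contains a
fiber, and $\Indo L\geq1$.

Let $k\geq2$. Then $\dim\pi L\geq k-1\geq1$, so $\pi L$ contains a Cantor
manifold $K'$ with $\dim K'\geq k-1$. By Lemma \ref{basic}(a),
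$\pi^{-1}K'\subset L$, and the induction hypothesis gives
$\Indo L\geq k$.

The last assertion follows because $X$ contains an $n$-dimensional Cantor
manifold.
\end{proof}

\section{Anderson-Choquet continua with $\dim=n$}

\begin{theorem}[Krzempek {\cite[Theorem 4.2]{krz}}]\label{main}
For each $n\geq1$, the space $Z$ of Construction \ref{constr} is a
non-metrizable, separable, first countable, hereditarily indecomposable
Anderson-Choquet continuum, and
\[n=\dim Z\leq\ind Z\leq\Ind Z\leq\Indo Z=n+1.\]
\end{theorem}

\begin{proof}
The dimensions are given by (\ref{chain}) and Propositions
\ref{dim}--\ref{lower}. Proposition \ref{cont} gives the other
properties except rigidity, for which we argue as in \cite{krz}.

Let $\varphi\colon P\to Z$ be an embedding of a non-degenerate
subcontinuum. Take $z\in P$, and put $x=\pi z$. By Proposition
\ref{cont}, $R=P\cap\pi^{-1}x$ is a non-degenerate metrizable continuum,
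and $\varphi R$ lies in a fiber $\pi^{-1}y$. Under the identifications
(\ref{fiber}), $\varphi|R$ is a non-constant map from a subcontinuum of
$C_x$ into $C_y$. Since $M$ is a Cook continuum, this map is the
inclusion. So $C_x$ meets $C_y$, whence $x=y$ and $\varphi z=z$.
\end{proof}

\section{Remarks and open problems}

The gap between $\ind Z$ and $\Indo Z$ can be closed by adjusting the
speed of the spirals. I claim no novelty for the next statement, or for
the familiar device of assigning a point to each potential partition.
Exact values of $\ind$ for resolutions are obtained in \cite{ck1,ck2}. As
I recall it, \cite{ck2} includes Anderson-Choquet examples of this kind,
but I have not been able to consult its text.

\begin{proposition}\label{exact}
Construction \ref{constr} can be modified so that Theorem \ref{main}
holds with $\ind Z=\Ind Z=\Indo Z=n+1$.
\end{proposition}

\begin{proof}
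For each $x$, the nodes $1/k$ of $g_x$ may be replaced by any strictly
decreasing positive numbers $t_{x,k}\leq1/k$, with $g_x$ constant on
$[t_{x,1},1]$. All the proofs remain valid if $t_{x,k}$ is used in Lemma
\ref{basic}(a) and in the formula for $s_k$.

Call a pair $(A,B)$ of $\sigma$-compact subsets of $X$ {\em good}\/ if
$(\cl A\cap\cl B)\setminus(A\cup B)$ has cardinality $2^{\aleph_0}$.
There are at most $2^{\aleph_0}$ good pairs, so by transfinite recursion
we can pick distinct points $x(A,B)$ in these sets. For $x=x(A,B)$,
choose nodes $t_{x,k}=\rho(x,y_k)$ with $y_k\in A$ for odd $k$ and
$y_k\in B$ for even $k$. Both the odd and the even terms $c_{x,k}$
cluster at every point of $C_x$. As in Lemma \ref{basic}(a), it follows
that
\begin{equation}\label{both}
\pi^{-1}x(A,B)\subset\cl\pi^{-1}A\cap\cl\pi^{-1}B.
\end{equation}

Now repeat the proof of Proposition \ref{lower} for $\ind$, with any
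partition $L$ in $T$ whose sides $U,V$ are non-empty. By Lemma
\ref{basic}(a), the sets $A=K\setminus\pi(T\setminus U)$ and
$B=K\setminus\pi(T\setminus V)$ are non-empty, so $\pi L$ again
disconnects $K$. The inductive step is unchanged. For $k=1$ we must find
a fiber in $L$. If $\pi L$ has interior points in $K$, then it contains a
non-degenerate continuum, and Lemma \ref{basic}(a) applies. Otherwise
$K=\cl A\cup\cl B$, and $\cl A\cap\cl B$ is a partition in $K$ between
$A$ and $B$. Then $(A,B)$ is good by the remark after Theorem
\ref{composants}, and (\ref{both}) gives a fiber in
$\cl U\cap\cl V\subset L$.
\end{proof}

Our arguments also give the two-dimensional Cook continuum of \cite{krz}.
Here we quote three more facts.
\begin{itemize}
\item[---] Every continuous image of a plane continuum in Cook's
continuum $M$ is a point (J.W.~Rogers, Jr.\ \cite{rog}).
\item[---] Each component of a proper closed subset of a continuum meets
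the boundary of that subset (boundary bumping, \cite[\S47, III]{kur}).
\item[---] No continuum is a countable union of pairwise disjoint proper
closed subsets (Sierpi\'nski's theorem, \cite[\S47, III]{kur}).
\end{itemize}

\begin{theorem}[Krzempek {\cite[Theorem 4.5]{krz}}]
If a square is taken as $X$ in Construction \ref{constr}, then $Z$ is a
non-metrizable, separable, first countable Cook continuum with
$\dim Z=2$ and $\Indo Z=3$.
\end{theorem}

\begin{proof}
The assumption that $X$ is HI served only to make $Z$ HI and to settle
the case $k=1$ of Proposition \ref{lower}. In that case, suppose that $L$
contains no fiber. Then $\pi L$ is countable. The proper closed subsets
$K_1=\pi(U\cup L)$ and $K_2=\pi(V\cup L)$ cover $K$ and intersect in
$\pi L$. By boundary bumping, all their components meet $\pi L$, so there
are countably many components. A non-degenerate component of $K_1$ cannot
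meet one of $K_2$, for by Lemma \ref{basic}(a) the fiber over a common
point would lie in $L$. The non-degenerate components and the remaining
points of $\pi L$ now form a cover of $K$ that contradicts Sierpi\'nski's
theorem. So the dimensions are as stated.

Let $f\colon P\to Z$ be a non-constant map of a subcontinuum. Each set
$P\cap\pi^{-1}x$, $x\in\pi P$, has a metrizable image, which lies in a
fiber. As in Theorem \ref{main}, $f$ is constant or the identity on this
set. We may thus assume that $K=\pi P$ is non-degenerate and
$P=\pi^{-1}K$. There is a map $h\colon K\to X$ with $h\pi=\pi f$. Put
$O=\{x\in K\colon hx\neq x\}$. For every continuum $K'\subset O$, the map
$f|\pi^{-1}K'$ factors through $K'$. Its image is metrizable, so it lies
in a fiber, and is a point by Rogers' theorem. In particular, $O\neq K$.

For $x\in O$, let $K_x$ be the closure of the union of all continua in
$O$ that contain $x$. By boundary bumping, $K_x$ meets $K\setminus O$. By
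Lemma \ref{basic}(a), applied to a point-inverse of $f$, the map $f$ is
constant on $\pi^{-1}K_x$. It follows that $fP=f\pi^{-1}(K\setminus O)$.
Hence for every $y\in K\setminus O$ we have
$f\pi^{-1}y=fP\cap\pi^{-1}y$, and this set is non-degenerate by
Proposition \ref{cont}(a). So $f$ is the identity on $\pi^{-1}y$, and $y$
belongs to no $K_x$. Therefore $O$ is empty and $f$ is the inclusion.
\end{proof}

Proposition \ref{exact} depends on a transfinite choice of nodes. Our
method does not decide whether that choice is necessary (cf.\
\cite[Question 6.1]{krz}).

\begin{question}
Does the unmodified Construction \ref{constr} always give
$\ind Z=n+1$?
\end{question}

\end{document}
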